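# The echo from a turning point of a random waveguide: multiplicative chaos and a transition to speckle

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pulse sent into a narrowing waveguide with a rough wall is reflected at a turning point. Borcea and Garnier studied the echo when the roughness is logarithmically weaker than the natural scale $\sqrt\varepsilon$ of random waveguide theory. We determine the echo at the natural scale, for the two-dimensional Dirichlet problem, keeping backscattering and all evanescent modes. There is a phase transition in an explicit disorder parameter $\alpha$. For $0<\alpha<1$ the echo has size $\varepsilon^{\alpha/4}$ and a universal random shape given by imaginary multiplicative chaos. For $\alpha>1$ the exponent freezes at $1/4$, and the echo is a stationary Gaussian process with no trace of an arriving pulse.

## 1. Introduction

### 1.1 The model

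We use the geometry and pulse scaling of [BG]. Let $s$ be arc length along the axis, $z=\varepsilon s$, and $r$ the normal coordinate. The waveguide is

$$-\tfrac12D(z)<r<\tfrac12D(z)\big[1+\sqrt\varepsilon\,\sigma(z)\nu(s)\big],$$

with metric $dr^2+(1-\varepsilon r\kappa(z))^2ds^2$. The field solves $(\Delta+\omega^2)p=0$ and vanishes on the walls. We assume the following.

- The process $\nu$ is stationary, centered and smooth. It and each of its derivatives are bounded by deterministic constants. Its restrictions to $(-\infty,s]$ and $[s+1,\infty)$ are independent. Its covariance $\mathcal R$ satisfies $\widehat{\mathcal R}(0)>0$.
- The functions $D,\sigma,\kappa$ are smooth, and $D',\sigma,\kappa$ have compact support in $(-\infty,L)$. Moreover $D'\ge0$, $D'(0)>0$, $\sigma(0)>0$ and $D(L)<2D(-\infty)$.

Put $\mu=\pi/D$ and $\omega_o=\mu(0)$. At the carrier frequency $\omega_o$, one mode propagates for $z>0$ and none for $z<0$. Define

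$$\gamma=-(\mu^2)'(0),\qquad \alpha=\frac{\sigma(0)^2\,\omega_o^4\,\widehat{\mathcal R}(0)}{\gamma}.$$

Write $\omega=\omega_o+\sqrt\varepsilon w$ with $w\in I=(-B,B)$, and $k_w(z)=(\omega^2-\mu^2(z))^{1/2}$. Up to a scalar, there is one solution that decays on the left and is bounded on the right (Section 2). For $s\ge s_L=L/\varepsilon$ its first-mode amplitude is proportional to

$$e^{-ik_w(s-s_L)}+\mathsf r^\varepsilon(\omega)e^{ik_w(s-s_L)}.$$

This defines the reflection coefficient $\mathsf r^\varepsilon$.

Let $\Sigma(\omega)=2\int_{-\infty}^L(\omega^2-\mu^2)_+^{1/2}dz$, and let $T_o=\Sigma'(\omega_o)$ be the scaled round-trip time. For an incoming envelope with spectrum $\widehat F\in C_c^\infty(I)$, the envelope of the echo at time $T_o/\varepsilon+t/\sqrt\varepsilon$ is

$$\mathcal F^\varepsilon(t)=\frac{e^{-i\Sigma(\omega_o)/\varepsilon}}{2\pi}\int\widehat F(w)\,\mathsf r^\varepsilon(\omega_o+\sqrt\varepsilon w)\,e^{-iw(T_o/\sqrt\varepsilon+t)}\,dw .$$

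Without disorder it converges to $-i\int g_t$, where

$$g_t(w)=(2\pi)^{-1}\widehat F(w)\,e^{i\Sigma''(\omega_o)w^2/2-iwt}.$$

### 1.2 Previous results

Without turning points, the front of a pulse in a randomly layered medium *stabilizes*: its limiting shape is deterministic up to a random shift [CF, LBP]. The incoherent reflections are described by transport equations [AKPPW, FGPS].

Kim [K] obtained a single-frequency limit law for the phase at a turning point of a layered medium. The strongest result we know for a pulse in the present setting is that of Borcea and Garnier [BG]. They let $\alpha\to0$ with $\alpha\log(1/\varepsilon)$ fixed, and find a deterministic shape with a random phase. Borcea, Garnier and Wood [BGW] treat many modes at fixed $\alpha$, but for time-harmonic power transport in the forward scattering approximation. To our knowledge the echo has not been determined for any fixed $\alpha>0$.

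The difficulty is that the phase of $\mathsf r^\varepsilon$ then has divergent variance. The echo is a polynomially small remainder of cancellations between frequencies, and a diffusion limit for finitely many frequencies cannot detect it.

Our local model is the stochastic Airy operator [RRV] with $\beta=4/\alpha$. Its decaying solution and the associated log-correlated fields were studied by Lambert and Paquette [LP]. Imaginary chaos of Gaussian fields, and its degeneration to white noise, are treated in [LRV, JSW].

### 1.3 The result

We need three objects.

**The chaos.** Let $0<\alpha<1$. Let $W$ be a two-sided Brownian motion and $\vartheta$ an independent uniform angle. Set

$$\mathsf X^{\rm in}(w)=\sqrt\alpha\int_{-w}^{2B}\frac{dW(v)}{\sqrt{v+w}},\qquad \mathsf X^{\rm out}(w)=\sqrt\alpha\int_{2B}^\infty\Big(\frac1{\sqrt{v+w}}-\frac1{\sqrt v}\Big)dW(v).$$

The second field is smooth, and the first is a log-correlated distribution. Regularize it to $\mathsf X^{\rm in}_\delta$ by replacing the kernel $v_+^{-1/2}$ with smooth nonnegative kernels $K_\delta\uparrow v_+^{-1/2}$. The Wick exponential $:\!e^{i\mathsf X^{\rm in}}\!\!:$ is the $L^2$ limit, as a distribution, of $e^{i\mathsf X_\delta^{\rm in}}/\mathbb Ee^{i\mathsf X_\delta^{\rm in}}$. Define

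$$\mathsf M_\alpha(w)=[4(2B+w)]^{-\alpha/2}\,e^{i\vartheta+i\mathsf X^{\rm out}(w)}:\!e^{i\mathsf X^{\rm in}(w)}\!\!:.$$

A Gaussian computation gives

$$\mathbb E\prod_{j=1}^m\mathsf M_\alpha(w_j)\overline{\mathsf M_\alpha(v_j)}=\Big|\det\Big[\frac1{w_i-v_j}\Big]\Big|^{\alpha},\tag{1.1}$$

and unbalanced moments vanish. Thus $\mathsf M_\alpha$ is the stationary imaginary multiplicative chaos of the line.

**The turning-point constant.** Let $u$ be the solution of $u''+(x+\sqrt\alpha\,W'(x))u=0$ that decays at $-\infty$. Set

$$\mathfrak c(\alpha)=\lim_{x\to\infty}x^{3\alpha/4}e^{-\frac43ix^{3/2}}\;\mathbb E\,\frac{\sqrt x\,u-iu'}{\sqrt x\,u+iu'}.\tag{1.2}$$

**The speckle intensity.** For $0<z\le L$ put

$$\Lambda(z)=\frac{\sigma^2\mu^4\,\widehat{\mathcal R}(2k_0)}{4k_0^2}=\frac\alpha{4z}+O(1),\qquad \tau(z)=2\omega_o\int_0^z\frac{dz'}{k_0(z')}.$$

Let $\mathsf N(z)$ be the Markov chain on $\{0,1,\dots\}$, run in the direction of decreasing $z$, that jumps from $p$ to each of $p\pm1$ at rate $p^2\Lambda(z)$. Start it from $\mathsf N(L)=1$ and set

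$$V=\int_{\mathbb R}\mathbb E\Big[e^{i\Omega\int_0^L(\mathsf N-1)\,d\tau}\,;\ \text{the first jump is upward}\Big]d\Omega .\tag{1.3}$$

**Theorem.** *The following limits hold in law as $\varepsilon\to0$, for the topology of locally uniform convergence in $t$.*

**(a)** *If $0<\alpha<1$, the limit (1.2) exists and is nonzero, and*

$$\varepsilon^{-\alpha/4}\mathcal F^\varepsilon(t)\Rightarrow \mathcal A\int g_t(w)\,\mathsf M_\alpha(w)\,dw,$$

*where*

$$\mathcal A=|\mathfrak c(\alpha)|\Big(\frac{4\gamma}{\omega_o^2}\Big)^{\alpha/4}\lim_{z\downarrow0}z^{-\alpha/4}e^{-\int_z^L\Lambda}\in(0,\infty).$$

**(b)** *If $\alpha>1$, then $0<V<\infty$. The process $\varepsilon^{-1/4}\mathcal F^\varepsilon$ converges to the stationary, circularly symmetric complex Gaussian process with covariance*

$$\frac V{4\pi^2}\int|\widehat F(w)|^2e^{-iw(t-t')}dw .$$

**(c)** *Multiply $\sigma$ by a constant depending on $\varepsilon$, so that $\alpha\log(1/\varepsilon)\to\upsilon^2<\infty$. Then, up to a deterministic phase factor,*

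$$\mathcal F^\varepsilon(t)\Rightarrow e^{-\upsilon^2/4+i\mathsf G}\int g_t,\qquad \mathsf G\sim\mathcal N(0,\upsilon^2/2).$$

So pulse stabilization fails at arbitrarily small fixed disorder. The limit in (a) has a covariance of infinite rank, so it is not a random multiple of a fixed waveform. Its mean intensity decays like $|t|^{\alpha-1}$ on both sides of the arrival time. The chaos is not Gaussian: for $m=2$, the kernel (1.1) is strictly smaller than the Gaussian one. In (b) the peak at the arrival time has disappeared.

Part (c) corrects the main theorem of the arXiv version of [BG], which has damping $e^{-\upsilon^2/6}$ and phase variance $2\upsilon^2/3$. The multi-frequency phase equation there evaluates the noise amplitude at the central frequency. But the turning points are spread over a distance $\sqrt\varepsilon$, so this fails on a quarter of the logarithmic range $\varepsilon^{2/3}\ll z\ll1$. The single-frequency law and the mean pulse in [BG] are unaffected.

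We do not identify the limit at $\alpha=1$. There the proof gives only $\varepsilon^{-1/4+\eta}\mathcal F^\varepsilon\to0$ in probability for every $\eta>0$.

### 1.4 Conventions

For random variables, $\|\cdot\|_2$ is the $L^2(\mathbb P)$ norm. For a random function $X_w$ on $I$, let

$$\|X\|_*=\sup_{|G|\le1}\Big\|\int_IG(w)X_w\,dw\Big\|_2,$$

with $G$ deterministic. Multiplication by a deterministic function of modulus at most one does not increase this norm. Also $\|X\|_*^2\le\iint|\mathbb EX_w\overline{X_{w'}}|$.

Let $H^{-r}$ be the dual of $H^r(I)$. A cosine expansion gives $\mathbb E\|X\|_{H^{-r}}^2\lesssim\|X\|_*^2$ for $1/2<r\le1$. Hence bounded sets for $\|\cdot\|_*$ are tight in $H^{-1}$.

## 2. Exact elimination of the evanescent modes

Evanescent modes are usually eliminated by a perturbation series [ABG]. We need an exact statement. We obtain it by a linear center manifold construction, in the spirit of the spatial dynamics of Kirchgässner and Mielke.

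**Lemma 1.** *For small $\varepsilon$, $\mathsf r^\varepsilon$ is exactly the reflection coefficient of the solution, decaying at $-\infty$, of a real equation*

$$u''+\big[\omega^2-\mu^2+\sqrt\varepsilon\,\sigma\mu^2\nu(s)+\varepsilon q_w(s)\big]u=0.\tag{2.1}$$

*Here $|q_w|\le C$, $q_w=0$ for $s\ge s_L$, and the following hold.*

1. *$\mathbb Eq_w(s)=\bar q(\varepsilon s)+O(\sqrt\varepsilon)$ for a smooth $\bar q$ independent of $w$ and $\varepsilon$.*
2. *If two paths of $\nu$ agree on $[s-\ell,s+\ell]$, the values of $q_w(s)$ differ by $O(\varepsilon^{-1}e^{-c\ell})$.*
3. *If they agree on $(-\infty,s+\ell]$, the lines spanned by $(u,u')(s)$ make an angle $O(e^{-c\ell})$.*

**Proof.** Let $\mathsf w(s)$ be the true width. Put $r=-D/2+y\mathsf w$ and $p=\mathsf w^{-1/2}P(s,y)$. The equation becomes $(\mathcal L_0+\mathcal V)P=0$ on $\mathbb R\times(0,1)$, with

$$\mathcal L_0=\partial_s^2+D^{-2}\partial_y^2+\omega^2,\qquad \mathcal V=\sqrt\varepsilon\mathcal L_1+\varepsilon\mathcal L_2+O(\varepsilon^{3/2}),$$

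$$\mathcal L_1=-\sigma\big[\nu D^{-2}\partial_y^2+(y\partial_y+\tfrac12)(\nu'\partial_s+\tfrac12\nu'')\big].$$

These are differential operators of order at most two, with coefficients smooth in $y,z,\nu,\nu',\nu''$. Let $e=\sqrt2\sin\pi y$. Since $y\partial_y+\frac12$ is antisymmetric, $\langle\mathcal L_1(ue),e\rangle=\sigma\mu^2\nu u$.

Because $D(L)<2D(-\infty)$, we can choose $\varkappa>0$ with

$$\mu(-\infty)^2-\omega_o^2<\varkappa^2<4\mu(L)^2-\omega_o^2.$$

Fix $s_0$, and give $\mathcal H^m$ the norm $\|P/\cosh\varkappa(s-s_0)\|_{H^m}$, with Dirichlet conditions when $m=4$. As a set, this space does not depend on $s_0$.

The operator $\mathcal L_0$ has a right inverse $\mathcal G:\mathcal H^2\to\mathcal H^4$, bounded uniformly in $\varepsilon$ and $s_0$.

- On $e^\perp$, take the true inverse $\mathcal G^\perp$. It is bounded by the weighted energy estimate and elliptic regularity, using the upper bound on $\varkappa$.
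- On the span of $e$, solve the ODE with zero Cauchy data at $s_0$. Freezing its coefficient on long intervals shows that its propagator grows at a rate below $\varkappa$.

Since $\|\mathcal G\mathcal V\|=O(\sqrt\varepsilon)$, the solutions in $\mathcal H^4$ are exactly

$$P=(1+\mathcal G\mathcal V)^{-1}(u^0e),\qquad \mathcal L_0(u^0e)=0.\tag{2.2}$$

They form a two-dimensional space. For every $s_0$, it is parametrized by the Cauchy data at $s_0$ of $u=\langle P,e\rangle$. In the uniform ends of the guide, their higher modes must decay. So the physical solution is the one for which $u$ decays at $-\infty$.

Projecting on $e$ gives

$$u''+(\omega^2-\mu^2+\sqrt\varepsilon\sigma\mu^2\nu)u+\varepsilon\mathcal Q=0,$$

where, for Cauchy data of unit size,

$$\mathcal Q=\big\langle(\mathcal L_2-\mathcal L_1\mathcal G^\perp\mathcal L_1)(u^0e),e\big\rangle+O(\sqrt\varepsilon)\quad\text{in }C^1\text{ near }s_0.\tag{2.3}$$

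By linearity, $\mathcal Q=a_0u+b_0u'$. The numbers $a_0,b_0,b_0'$ at $s_0$ are read off from $\mathcal Q(s_0)$ and $\mathcal Q'(s_0)$ for the data $(1,0)$ and $(0,1)$, so they are bounded. Multiplying $u$ by $\exp(\frac\varepsilon2\int b_0)$ gives (2.1), with $q=a_0-b_0'/2-\varepsilon b_0^2/4$.

Now use two admissible rates $\varkappa_1<\varkappa_2$, and view perturbations as maps from the first space to the second. A change of coefficients supported in $|s-s_0|\ge\ell$ has norm $O(e^{-c\ell})$. The resolvent identity in (2.2) then proves property 2.

In the same way, freezing the slow coefficients at $\varepsilon s_0$ and replacing $\omega$ by $\omega_o$ changes (2.3) by $O(\sqrt\varepsilon)$. The frozen expression depends only on $\nu(s_0+\cdot)$ and, smoothly, on $\varepsilon s_0$. Stationarity proves property 1.

For property 3, the Wronskian of the two decaying solutions at $s$ is at most

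$$C\int_{-\infty}^se^{-c(\ell+s-s')}|u\tilde u|(s')\,ds'.$$

Fix a small $\delta>0$. For $z\le-\delta$ the bracket in (2.1) is negative, so $|u|$ is increasing. For $z\ge-\delta$, freezing coefficients shows that the propagator grows at rate at most $c/4$. Hence $|u(s')|\lesssim e^{c(s-s')/4}|(u,u')(s)|$, and likewise for $\tilde u$. This proves property 3. ∎

To the right of the turning point, define

$$e^{i\psi_w}=\frac{k_wu-iu'}{k_wu+iu'},\qquad \phi_w(s)=\frac1\varepsilon\int_{-\infty}^{\varepsilon s}(\omega^2-\mu^2)_+^{1/2}dz,\qquad Z_w=e^{i(\psi_w-2\phi_w)}.$$

With $h_w=\sqrt\varepsilon\sigma\mu^2/k_w$, and primes denoting $s$-derivatives,

$$\psi_w'=2k_w+\Big(h_w\nu+\frac{\varepsilon q_w}{k_w}\Big)(1+\cos\psi_w)-\frac{k_w'}{k_w}\sin\psi_w.\tag{2.4}$$

Since $\mathsf r^\varepsilon=e^{i\psi_w(s_L)}$, Taylor expansion of $\Sigma$ gives

$$\mathcal F^\varepsilon(t)=\int g_t(w)Z_w(s_L)\,dw+O(\sqrt\varepsilon).\tag{2.5}$$

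## 3. The turning region

Set $x=(\gamma\varepsilon)^{1/3}s$ and $n=2\omega_o\gamma^{-2/3}\varepsilon^{-1/6}$. For $|x|\lesssim n$, equation (2.1) agrees, up to $O(n^{-2})$ in the potential, with

$$u''+(x-\lambda+\xi(x))u=0,\qquad\lambda=-nw.\tag{3.1}$$

Here $\xi$ is a rescaled copy of $\nu$. It satisfies $|\xi|\lesssim n$, has range of dependence $\rho\asymp n^{-2}$, and its covariance has integral $\alpha$. We use (3.1) up to $x_1=2Bn$. This point corresponds to $z_1=\varepsilon s_1=2B\varpi$, where $\varpi=2\omega_o\sqrt\varepsilon/\gamma$.

For the decaying solution of (3.1), define $\psi$ as above with $k=\sqrt{x-\lambda}$, and put $\zeta_\lambda(x)=e^{i\psi-\frac43ik^3}$.

Throughout, $a=\alpha$ if $\alpha<1$. If $\alpha\ge1$, then $a$ is any fixed number in $(0,1)$.

We use two facts about the noise. First, $\int f\xi$ is sub-Gaussian with variance proxy $C\int|f|^2$ for deterministic $f$. This is Hoeffding's inequality applied to alternate blocks of length $\rho$. Second, for adapted $F$ and an interval $J$,

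$$\Big\|\int_J\xi F\Big\|_2\lesssim|J|^{1/2}\sup\|F\|_2+|J|\,n^{-1}\sup\|F'\|_2,\tag{3.2}$$

where the suprema are over $J$ extended by $\rho$ to the left. Indeed, replacing $F(x)$ by $F(x-\rho)$ costs the second term. The new integrands are orthogonal at distances larger than $\rho$, which gives the first.

### 3.1 Stability

**Lemma 2.**

1. *Let $\Psi(\lambda,x)$ be the phase defined with a constant $k$, lifted continuously from $-\infty$. If $1\le k^2\asymp x-\lambda\lesssim n$ and $0<\delta\le1$, then*
$$\mathbb E|\Psi(\lambda+\delta,x)-\Psi(\lambda,x)|\lesssim k\delta,\qquad\mathbb E|\Psi(\lambda,x+\delta)-\Psi(\lambda,x)|\lesssim k\delta+\sqrt\delta.$$
2. *Let $\zeta_0^K$ be defined from the solution vanishing at $-K^2$. For $1\le x\le K$ we have $\mathbb E|\zeta_0(x)-\zeta_0^K(x)|\lesssim e^{-c\sqrt K}$, uniformly in $n$. For fixed $x$, $\zeta_0(x)$ converges in law to its white-noise counterpart.*
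3. *$\|Z_w(s_1)-\zeta_{-nw}(x_1)\|_2\lesssim n^{-3/4}$.*

**Proof.** (1) We have

$$\partial_x\Psi=2k+k^{-1}(x-\lambda-k^2+\xi)(1+\cos\Psi).$$

Thus (3.2) gives the second bound, and delaying $\Psi$ by $\rho$ gives $|\mathbb E\partial_x\Psi|\lesssim k$. By Sturm comparison, $\Psi$ is monotone in $\lambda$. By stationarity, $\Psi(\lambda+\delta,x)$ has the law of $\Psi(\lambda,x-\delta)$. The first bound follows.

(2) Write $\xi=\xi_1+\Xi'$, where

$$\xi_1(x)=\int_{x-1}^x\xi,\qquad \Xi(x)=\int_{x-1}^x(x'-x+1)\xi(x')\,dx'.$$

Then $v=u'+\Xi u$ satisfies

$$u'=v-\Xi u,\qquad v'=\Xi v-(x+\xi_1+\Xi^2)u.\tag{3.3}$$

By sub-Gaussian chaining, $|\xi_1|+|\Xi|\le(K+|x|)^{1/4}$ for all $x$, outside an event of probability $O(e^{-c\sqrt K})$.

For $x\le-K$, the ratio $Q=v/u$ solves $Q'=|x|-\xi_1-(Q-\Xi)^2$. For large $K$ the region $Q\ge\frac12|x|^{1/2}$ is forward invariant. It contains the Dirichlet solutions and their limit, the decaying solution. Both ratios are $O(K)$ at $-K^2+1$, and their difference contracts at rate at least $c|x|^{1/2}$. It is therefore $O(e^{-cK^3})$ at $-K$. On $[-K,K]$, the system (3.3) expands angles by at most $e^{CK^2}$. This proves the estimate.

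The same argument applies to white noise. By (3.3), $\zeta_0^K(x)$ is a continuous functional of $\int\xi$ on a compact interval. Donsker's theorem gives the convergence in law.

(3) Compare the true equation with (3.1) at $\lambda\pm Cn^{-2}$. Choose $M$ so that all three potentials are at most $-n$ for $x\le-Mn$. Choose $C$ so that they are ordered, with gaps at least $n^{-2}$, on $[-2Mn,x_1]$.

On $[-2Mn,-Mn]$ the three ratios $u'/u$ are of order $\sqrt n$. Subtract their Riccati equations. The initial differences are damped by $e^{-cn^{3/2}}$, while the gaps in the potentials contribute at least $cn^{-5/2}$. So the phases are correctly ordered at $-Mn$, and by Sturm comparison also at $x_1$.

By (1), the $L^1$ error in the phase is $O(n^{1/2}n^{-2})$. The errors in $\phi_w$, and from the choice of $k$, are also $O(n^{-3/2})$. Since $Z$ and $\zeta$ are bounded, the claim follows. ∎

### 3.2 Moment equations

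Take $\lambda_1\le\lambda_2$, and write $\zeta_j=\zeta_{\lambda_j}$, $k_j=\sqrt{x-\lambda_j}$, $\Theta_j=\frac43k_j^3$ and $y=k_2^2$. Assume $1\le y\le k_1^2\lesssim n$. For a smooth real $f$ vanishing near $-\infty$, put $f_n(x)=n^{-1/2}f(x/n)$ and $\chi(x)=\int_{-\infty}^xf_n\xi$. For $\mathbf m\in\mathbb Z^2$ let

$$A_{\mathbf m}=\mathbb E\big[\zeta_1^{m_1}\zeta_2^{m_2}e^{i\chi}\big].$$

**Lemma 3.** *For each fixed $\mathbf m$,*

$$A_{\mathbf m}'=-\Gamma_{\mathbf m}A_{\mathbf m}+\sum_{1\le|j_1|+|j_2|\le2}c_{\mathbf{mj}}\,e^{i(j_1\Theta_1+j_2\Theta_2)}A_{\mathbf m+\mathbf j}+O(n^{-1}y^{-3/2}),\tag{3.4}$$

$$\Gamma_{\mathbf m}=\frac\alpha2\Big(\frac{m_1}{k_1}+\frac{m_2}{k_2}+f_n\Big)^2+\frac\alpha4\Big(\frac{m_1^2}{k_1^2}+\frac{m_2^2}{k_2^2}\Big).$$

*Each $c_{\mathbf{mj}}$ is a linear combination of the functions $1/(k_ik_l)$ and $f_n/k_l$. If $j_1\ne0$, each of its terms contains $1/k_1$.*

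**Proof.** The variables $(x,\psi_1,\psi_2,\chi)$ follow the vector field $\mathcal D_0+\xi\mathcal D_1$, where

$$\mathcal D_0=\partial_x+\sum_j\Big(2k_j-\frac{\sin\psi_j}{2k_j^2}\Big)\partial_{\psi_j},\qquad\mathcal D_1=\sum_j\frac{1+\cos\psi_j}{k_j}\partial_{\psi_j}+f_n\partial_\chi.$$

Let $F=e^{i(m_1\psi_1+m_2\psi_2+\chi)}$. By independence,

$$\mathbb E[\xi\mathcal D_1F](x)=\int_0^\rho\mathbb E\big[\xi(x)\,(\xi\mathcal D_1^2F+\mathcal D_0\mathcal D_1F)(x-r)\big]dr.$$

Here $\mathcal D_1^2F=O(k_2^{-2})$ and $\mathcal D_0\mathcal D_1F=O(\sqrt n/k_2)$. All phases move at speed $O(n/k_2)$. So moving the arguments of these two functions to $x-2\rho$ changes them by $O(1/(nk_2))$ times these bounds. They are then independent of the noise factors. Hence

$$\mathbb E[\xi\mathcal D_1F]=\tfrac\alpha2\mathbb E\mathcal D_1^2F+O(n^{-1}k_2^{-3}).$$

Expanding $(\mathcal D_0+\frac\alpha2\mathcal D_1^2)F$ in exponentials gives (3.4). ∎

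To *remove* a term $ce^{i\Theta}A_{\mathbf m+\mathbf j}$ from (3.4) means to subtract $ce^{i\Theta}A_{\mathbf m+\mathbf j}/(i\Theta')$ from the unknown. This is the classical normal form step. It is used for a moment hierarchy of the $\mathrm{Sine}_\beta$ process in [A]. In our applications $\Gamma$ and $A'$ are $O(1/y)$, and differentiating $c/\Theta'$ costs a factor $1/y$. So if $\varrho$ is the bound for $|c/\Theta'|$, removal changes the unknown by $O(\varrho)$ and leaves an error $O(\varrho/y)$ in the equation.

**Lemma 4.** *For $1\le y\lesssim n$ we have $|\mathbb E\zeta_0(y)|\lesssim y^{-3a/4}$. If $\alpha<1$, the limit $\mathfrak c$ in (1.2) exists, and $y^{3\alpha/4}\mathbb E\zeta_0(y)\to\mathfrak c$ as $y,n\to\infty$. Moreover, boundedly in $w$,*

$$(x_1+nw)^{3\alpha/4}\,\mathbb E\big[\zeta_{-nw}e^{i\chi}\big](x_1)\to\mathfrak c\exp\Big(-\alpha\int_{-w}^{2B}\frac{f(v)\,dv}{\sqrt{v+w}}-\frac\alpha2\int_{-\infty}^{2B}f^2\Big).$$

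**Proof.** Use (3.4) with one frequency, and remove all oscillating terms. This gives $\tilde A=A+O(y^{-3/2})$ with

$$\tilde A'=-\Big(\frac{3\alpha}{4y}+\frac{\alpha f_n}{\sqrt y}+\frac\alpha2f_n^2\Big)\tilde A+O(y^{-5/2}).$$

The terms containing $f_n$ have bounded integrals, so Duhamel's formula gives the bound. For $\alpha<1$ it also shows that

$$y^{3\alpha/4}\exp\Big(\alpha\int_\lambda^x\frac{f_n}k+\frac\alpha2\int_{-\infty}^xf_n^2\Big)A(x)$$

varies by $O(y_0^{-3/4})$ on $y\ge y_0$.

Fix $y=y_0$ and let $n\to\infty$. By Lemma 2(2), $\zeta_\lambda$ is approximated by a function of the noise in a bounded window. That window contributes $O(n^{-1/2})$ to $\chi$. The rest of $\chi$, after deleting an interval of length $\rho$, is independent of the window and asymptotically Gaussian. So the displayed quantity converges to the white-noise expression in (1.2) at $y_0$. Now let $y_0\to\infty$. ∎

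### 3.3 Two frequencies

The next lemma is the central estimate. When the second wave reaches its turning point, the mean of the first is already polynomially small. We must decouple the two waves with a still smaller error.

**Lemma 5.** *Let $\lambda_1,\lambda_2\in[-Bn,Bn]$, $d=\lambda_2-\lambda_1>0$ and $y_j=x_1-\lambda_j$. Then*

$$|\mathbb E\zeta_1\overline{\zeta_2}(x_1)|\lesssim(d\sqrt n)^{-a}.$$

*If $\alpha<1$, then as $d\to\infty$,*

$$\mathbb E\zeta_1\overline{\zeta_2}(x_1)=\big(|\mathfrak c|^2+o(1)\big)(y_1y_2)^{-3\alpha/4}\exp\Big(\alpha\int_0^{y_2}\frac{dy}{\sqrt{y(y+d)}}\Big).$$

**Proof.** Take $f=0$, and translate so that $\lambda_2=0$. Suppose first that $d$ is large, and let $K=d^{(1-a)/10}$. Write $A=A_{1,-1}$ and $\Gamma=\Gamma_{1,-1}$.

*Step 1: crossing the second turning point.* On $J=[-K^2,K]$,

$$\zeta_1'=\frac{i\xi}{2k_1}\big(2\zeta_1+\zeta_1^2e^{i\Theta_1}+e^{-i\Theta_1}\big)+O(1/d).$$

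The coefficient of $\xi$ is $O(d^{-1/2})$ and its derivative is $O(n/d)$. Let $\zeta_*=\zeta_1(-K^2-\rho)$. By (3.2), $\|\zeta_1-\zeta_*\|_2\lesssim Kd^{-1/2}$ on $J$. A second use of (3.2) gives

$$\zeta_1(K)=\zeta_*+\tfrac i2\big(2\mathcal I_0\zeta_*+\mathcal I_1\zeta_*^2+\mathcal I_{-1}\big)+O_{L^2}(K^2/d),\qquad\mathcal I_j=\int_J\frac{\xi e^{ij\Theta_1}}{k_1}.$$

Fix $m$ and let $G=\zeta_2(K)^m$. We claim that

$$|\mathbb E\,\mathcal I_{\pm1}G|\lesssim K^2d^{-3/4}.\tag{3.5}$$

Shift the noise by $\delta=\pi/(2\sqrt d)$, which is half a period of $e^{i\Theta_1}$. Mark quantities computed from $\xi(\cdot+\delta)$ with a tilde.

The shift reverses the sign of $\mathcal I_{\pm1}$, apart from two end intervals of length $\delta$ and a relative error $O(K^2/d)$ in the integrand. Thus $\|\tilde{\mathcal I}_{\pm1}+\mathcal I_{\pm1}\|_2\lesssim d^{-3/4}$.

In $G$, the shift replaces $\Psi(0,K)$ by $\Psi(\delta,K+\delta)$. So $\mathbb E|\tilde G-G|\lesssim d^{-1/4}$ by Lemma 2(1). Stationarity now gives

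$$2\,\mathbb E\,\mathcal I_{\pm1}G=\mathbb E\big[\mathcal I_{\pm1}(G-\tilde G)\big]+O(d^{-3/4}).$$

The event $|\mathcal I_{\pm1}|>K^2d^{-1/2}$ contributes less than any power of $d$, by the sub-Gaussian bound. This proves (3.5).

By Lemma 2(2), we may replace $G$ by a function of the noise in $J$, again with an error smaller than any power of $d$. That noise is independent of $\zeta_*$. Therefore

$$A_{1,m}(K)=\mathbb E\zeta_*\,\big(\mathbb EG+O(Kd^{-1/2})\big)+O(K^2d^{-3/4}).$$

By Lemma 4 and the choice of $K$,

$$|A_{1,m}(K)|\lesssim d^{-3a/4},\qquad A(K)=\mathbb E\zeta_*\,\overline{\mathbb E\zeta_2(K)}+o\big((dK)^{-3a/4}\big).\tag{3.6}$$

*Step 2: $K\le y\le d/2$.* The terms of (3.4) with $j_1\ne0$ have coefficients $O((dy)^{-1/2})$ and frequencies of order $\sqrt d$. Remove them. We obtain $\tilde A_m=A_{1,m}+O(d^{-1}y^{-1/2})$, satisfying

$$\tilde A_m'=-\Gamma_{1,m}\tilde A_m+\sum_{1\le|j|\le2}c_{mj}e^{ij\Theta_2}\tilde A_{m+j}+O(d^{-1}y^{-3/2}).$$

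Let $M_p$ be the supremum of $|\tilde A_m(y)|$ over this range of $y$ and over $|m|\le p$. Removing the remaining oscillating terms changes $\tilde A_m$ by $O(M_{|m|+2}\,y^{-3/2})$. It leaves an error $O(M_{|m|+4}\,y^{-5/2}+d^{-1}y^{-3/2})$.

Since $\Gamma_{1,m}\ge0$, (3.6) gives

$$M_p\le C_p\big(d^{-3a/4}+K^{-3/2}M_{p+4}\big).$$

Every $M_p$ is bounded, and $K$ is a positive power of $d$. So finitely many iterations give $M_p\lesssim d^{-3a/4}$.

For $m=-1$ we have $\exp(-\int_y^{d/2}\Gamma)\lesssim(y/d)^{3a/4}$. Hence

$$\big|A(d/2)-e^{-\int_K^{d/2}\Gamma}A(K)\big|\lesssim d^{-3a/2}K^{-3/4}+d^{-3(1+a)/4}=o(d^{-3a/2}).\tag{3.7}$$

*Step 3: $y\ge y_0\ge\max(1,d/2)$.* This step applies to every $d>0$. All frequencies in (3.4) are now at least $cd/\sqrt y$. Removing all oscillating terms changes $A$ by $O(1/(d\sqrt y))$ and leaves an error $O(d^{-1}y^{-3/2})$. Since $\exp(-\int_y^{y_2}\Gamma)\lesssim(y/n)^{a/2}$,

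$$A(y_2)=e^{-\int_{y_0}^{y_2}\Gamma}A(y_0)+O\Big(\frac{(y_0/n)^{a/2}}{d\sqrt{y_0}}\Big).\tag{3.8}$$

For large $d$, take $y_0=d/2$ and combine (3.6)–(3.8):

$$A(y_2)=\mathbb E\zeta_*\,\overline{\mathbb E\zeta_2(K)}\,e^{-\int_K^{y_2}\Gamma}+o\big((d\sqrt n)^{-a}\big).$$

Both assertions now follow from Lemma 4, because $\Gamma=\frac{3\alpha}4(k_1^{-2}+k_2^{-2})-\alpha/(k_1k_2)$.

For bounded $d$, use (3.8) with $y_0=C/d^2$. If this exceeds $y_2$, the required bound is trivial. ∎

**Proposition 6.** *Let $\mathsf Z_w=(x_1+nw)^{3a/4}\zeta_{-nw}(x_1)$. Then $\|\mathsf Z\|_*\lesssim1$. If $\alpha<1$, then $\mathsf Z\Rightarrow\mathfrak c:\!e^{i\mathsf X^{\rm in}}\!\!:$ in $H^{-1}$.*

**Proof.** Lemma 5 gives $|\mathbb E\mathsf Z_w\overline{\mathsf Z_{w'}}|\lesssim|w-w'|^{-a}$. This proves the bound and tightness.

Let $\alpha<1$. Put $K_0(v)=v_+^{-1/2}$ and

$$C^{\delta,\delta'}(w,w')=\alpha\int_{-\infty}^{2B}K_\delta(v+w)K_{\delta'}(v+w')\,dv.$$

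Let $\mathsf Z_w^\delta=\exp(i\chi(x_1)+\frac12C^{\delta,\delta}(w,w))$, where $\chi$ is built from $f=K_\delta(\cdot+w)$. For $g\in H^1$, Lemmas 4 and 5, the central limit theorem and dominated convergence give

$$\mathbb E\Big|\int g(\mathsf Z-\mathfrak c\mathsf Z^\delta)\Big|^2\to|\mathfrak c|^2\iint g(w)\overline{g(w')}\big(e^{C^{0,0}}-e^{C^{0,\delta}}-e^{C^{\delta,0}}+e^{C^{\delta,\delta}}\big).$$

The right side tends to zero with $\delta$, because $e^{C^{0,0}}\lesssim|w-w'|^{-\alpha}$. For fixed $\delta$, Donsker's theorem gives $\int g\mathsf Z^\delta\Rightarrow\int g:\!e^{i\mathsf X_\delta^{\rm in}}\!\!:$. Let $\delta\to0$. ∎

## 4. The constant does not vanish

**Proposition 7.** *$\mathfrak c(\alpha)\ne0$ for $0<\alpha<1$.*

The idea is to rotate an oscillatory integral to a ray on which the integrand has constant sign.

Let $\mathcal N$ be the mean counting measure of the zeros of the white-noise solution $u$ in (1.2). By Sturm oscillation and stationarity, $\mathcal N$ is the mean eigenvalue measure of the stochastic Airy operator with $\beta=4/\alpha$.

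For a normalized Brownian excursion with local times $l_y$, let $\mathsf A$ be its area and $\mathsf B=\frac12\int l_y^2dy$. Put $\varphi_\alpha(p)=\mathbb E\exp\big(p(\mathsf A-\frac\alpha2\mathsf B)\big)$. We use three published results.

- Gorin and Shkolnikov [GS, Section 2] prove that $\varphi_2(p)=e^{p^2/24}$ and that, for $T>0$,
$$\mathsf L(T):=\int e^{-Tx}\mathcal N(dx)=\frac{\varphi_\alpha(-\sqrt2\,T^{3/2})}{2\sqrt\pi\,T^{3/2}}.\tag{4.1}$$
- By Jeulin's identity, as used by Hariya [H], $(\mathsf A,\mathsf B)$ has the law of $\big(\frac12\int_0^1\frac{1-t}{r_t}dt,\int_0^1r_t\,dt\big)$. Here $r$ is a three-dimensional Bessel bridge from $0$ to $0$. Also, $\mathsf A$ and $\mathsf B$ have the same law.
- Janson and Louchard [JL] prove that $\mathbb P(\mathsf A>x)\sim Cxe^{-6x^2}$.

Thus $\varphi_\alpha$ is entire of order at most two, and $\varphi_\alpha(p)\lesssim p^2e^{p^2/24}$ for $p\ge1$.

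**Proof.** *Step 1: a lower bound.* We show that

$$\varphi_\alpha(p)\ge c\,p^{2-\alpha}e^{p^2/24}\qquad(p\ge2).\tag{4.2}$$

Evaluate Jeulin's two functionals on an unconditioned Bessel process, $dr=dW+dt/r$ with $r_0=0$. Integration by parts gives $\mathsf A-\mathsf B/2=-\frac12\int_0^1(1-t)\,dW$. By Girsanov's theorem,

$$\mathbb E\big[e^{p(\mathsf A-\mathsf B/2)};\,r_1\le\delta\big]=e^{p^2/24}\,\mathbb P_p(r_1\le\delta),$$

where $\mathbb P_p$ adds the drift $-p(1-t)/2$.

The functional $\mathsf A-\mathsf B/2$ is decreasing in the path, and a Bessel bridge ending at a positive point dominates the one ending at $0$. So the left side is at most $C\delta^3\varphi_1(p)$.

For the right side, let $b=p^{-2/3}$. Up to time $1-b$, the process is dominated by the stationary diffusion with drift $1/r-pb/2$. Its density is proportional to $r^2e^{-r/\sqrt b}$, so $\mathbb P_p(r_{1-b}\le\sqrt b)\ge c$. Afterwards the process is dominated by a Bessel process. Hence, for $\delta\le\sqrt b$,

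$$\mathbb P_p(r_1\le\delta)\ge c\delta^3b^{-3/2}=c\delta^3p.$$

This proves $\varphi_1(p)\ge cpe^{p^2/24}$. Hölder's inequality gives $\varphi_1\le\varphi_\alpha^\theta\varphi_2^{1-\theta}$ with $\theta=1/(2-\alpha)$, and (4.2) follows.

*Step 2: rotating the contour.* Continue $\mathsf L$ analytically by (4.1). For large $R$, put

$$\mathsf k(T)=\exp(-\varsigma^2-\varsigma^{-1}),\qquad\varsigma=e^{-2\pi i/3}T/R,$$

$$\mathcal J=\int_0^{\infty e^{2\pi i/3}}\mathsf L(T)e^{-T^3/12}\mathsf k(T)\,dT.$$

On this ray $T^{3/2}=-|T|^{3/2}$, so the integrand has constant sign. By (4.2),

$$|\mathcal J|\ge cR^{5/2-3\alpha/2}.\tag{4.3}$$

Let $\mathcal C$ be the segment from $0$ to $R^{-2}+i$, followed by the vertical half-line above it. On this half-line, with $v=\operatorname{Im}T$,

$$|\mathsf L(T)|\le\mathsf L(R^{-2}),\qquad|e^{-T^3/12}|\le e^{v^2/(4R^2)},\qquad|\mathsf k(T)|\le e^{-v^2/(3R^2)}.$$

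So $T^2$ times the integrand is bounded on $\mathcal C$, and also on the ray. Between them it has order at most three, in a region of opening less than $\pi/3$. By the Phragmén–Lindelöf principle it is bounded there. We may therefore move the contour to $\mathcal C$.

On $\mathcal C$ the Laplace integral converges. By Fubini, $\mathcal J=\int\mathsf K_R\,d\mathcal N$. Moving the contour in $\mathsf K_R$ to the imaginary axis gives

$$\mathsf K_R(x)=iR\int_0^\infty e^{iR^3(v^3/12-vx/R^2)}\,\mathsf k(iRv)\,dv.$$

The amplitude $\mathsf k(iRv)$ does not depend on $R$. It decays rapidly and vanishes to infinite order at $0$. Stationary phase, applied on dyadic pieces, gives

$$\mathsf K_R(x)=R^{-1/2}f_0(t/R^3)e^{-it}+O\big(R^{-7/2}(1+|x|/R^2)^{-3}\big),\qquad t=\tfrac43x_+^{3/2}.$$

Here $f_0$ is a Schwartz function vanishing on $(-\infty,0]$. By (4.1), $\mathcal N(-\infty,x]\lesssim1+x_+^{3/2}$. So the error term contributes $O(R^{-1/2})$ to $\mathcal J$.

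*Step 3: summing over zeros.* Let $t_j$ be the zeros of $u$ in the variable $t$. Those with $t_j\le R$ contribute less than any power of $R$, since $f_0$ is flat at $0$. At a zero, $\psi$ crosses an odd multiple of $\pi$, always upward. Hence $e^{-it_j}=-\zeta_0(t_j)$.

The Itô process $\psi-t$ has drift and squared diffusion coefficient $O(1/t)$. Fix $\eta>0$. Outside an event of probability smaller than any power of $R$, its oscillation on $[t,t+10]$ is at most $t^{-1/2+\eta}$ for all $t\ge R$. The exceptional event is harmless, because the number of zeros in $[R,t]$ has $L^2$ norm $O(t)$.

Off that event, $t_{j+1}-t_j=2\pi+O(t_j^{-1/2+\eta})$, so the sum over zeros is a Riemann sum. We obtain

$$R^{1/2}\mathcal J=-\frac1{2\pi}\int_R^\infty f_0(t/R^3)\,\mathbb E\zeta_0(t)\,dt+O(R^{3/2+3\eta}).$$

If $\mathfrak c=0$, then $\mathbb E\zeta_0(t)=o(t^{-\alpha/2})$. Since $\alpha<1$, a small $\eta$ then gives $\mathcal J=o(R^{5/2-3\alpha/2})$. This contradicts (4.3). ∎

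## 5. From the turning region to the receiver

### 5.1 Pathwise averaging

For $z\ge z_1$ put $k=\sqrt z$ and $h=\sqrt{\varepsilon/z}$. Then

$$k_w\asymp k,\qquad|h_w|\lesssim h\lesssim k,\qquad|k_w'|/k_w\lesssim h^2,\qquad|h_w'|\lesssim h^3.$$

A *shell* is an interval on which $z$ varies by a factor of at most two. Its length in $s$ is $O(h^{-2})$.

Let $\ell=\log^2\varepsilon$ and $s^-=s-2\ell$. We write $\prec$ for an inequality up to a factor $C\ell^C$. By Lemma 1, up to errors smaller than any power of $\varepsilon$:

- $q_w(s)$ depends only on the noise in $[s-\ell,s+\ell]$;
- $Z_w(s)$ depends only on the noise before $s+\ell$.

We drop such errors. Define the forward scattering phase and the remaining factor by

$$\Phi_w(s)=\int_{s_1}^s\Big(h_w\nu+\frac{\varepsilon\bar q}{k_w}\Big),\qquad Y_w=Z_we^{-i\Phi_w},$$

with $\Phi_w=0$ before $s_1$. Everything in this subsection also holds if $\Phi$ is started at a later point.

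A *monomial* $U$ is a product of integer powers of finitely many $Z_w$ and $e^{i\Phi_w}$. By (2.4), $U'=\nu\sum c\,\tilde U+O(h^2)$, a finite sum with monomials $\tilde U$ and deterministic coefficients $c=O(h)$. Delaying $\tilde U$ to $s^-$ gives

$$|\partial_s\mathbb EU|\prec h^2.\tag{5.1}$$

If $G(s)$ depends only on the noise before $s-1$, orthogonality gives

$$\mathbb E\Big|\int\nu G\,ds\Big|^2\lesssim\int\mathbb E|G|^2ds.\tag{5.2}$$

Finally, let $\eta(s)$ be bounded, centered, and determined by the noise within distance $O(\ell)$ of $s$. The proof of (3.2), with a delay $O(\ell)$, gives on a shell

$$\Big\|\int c\,\eta\,U\,ds\Big\|_2\prec h^{-1}\sup|c|\qquad(c\text{ deterministic}).\tag{5.3}$$

Let $S(k)=\int_0^\infty\mathcal R(r)e^{2ikr}dr$, so that $2\operatorname{Re}S(k)=\widehat{\mathcal R}(2k)$. Subscripts $j=1,2$ refer to frequencies $w_j$.

**Lemma 8.** *Let $X=Y_1^{p_1}Y_2^{p_2}$. Then $X'=\mathcal DX+N+\mathcal E$, where*

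$$N=\frac i2\nu(s)\sum_{j,\pm}p_jh_j\,(XZ_j^{\pm1})(s^-)\,e^{\pm2i\phi_j(s)},$$

$$\mathcal D=-\frac14\sum_{j,\pm}p_jh_j\Big[\sum_lp_lh_lS(\pm k_l)e^{\pm i(\psi_j-\psi_l)}\pm h_jS(\pm k_j)\Big].$$

*On a shell, for deterministic weights of modulus at most one, the following hold.*

1. *$\|\int c\,\mathcal E\,ds\|_2\prec h+k^{-1}\sup|c'|$.*
2. *Let $(w_1,w_2)=(w+\delta,w)$ with $\delta$ fixed. If $|\partial_s(c_w\overline{c_{w'}})|\le Mh^2$ for all $w,w'$, with $M\ge1$, then $\|\int c_wN_w\,ds\|_*\prec\sqrt{Mh}$.*

**Proof.** By (2.4),

$$X'=iX\sum_jp_j\Big[h_j\nu\cos\psi_j+\frac{\varepsilon(q_j-\bar q)}{k_j}(1+\cos\psi_j)+\frac{\varepsilon\bar q}{k_j}\cos\psi_j-\frac{k_j'}{k_j}\sin\psi_j\Big].\tag{5.4}$$

The term with $q_j-\bar q$ satisfies the bound in (1), by (5.3) and Lemma 1(1).

The term with $\nu$ is $N$ without the delay. For $U=XZ_j^{\pm1}$, write $U(s)-U(s^-)=\int_0^{2\ell}U'(s-r)\,dr$, where

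$$U'=i\nu U\Big[\sum_lp_lh_l\cos\psi_l\pm h_j(1+\cos\psi_j)\Big]+O(h^2).$$

(On the first $2\ell$ units after the start of $\Phi$, the trivial bound $U'=O(h)$ suffices.) In this integral, replace $U(s-r)$ by $U(s)$ and $\psi_l(s-r)$ by $\psi_l(s)-2k_lr$. The resulting error in $X'$ is $\prec h^3$ pointwise. Next replace $\nu(s)\nu(s-r)$ by $\mathcal R(r)$. By (5.3), the integrated error is $\prec h$.

The terms with phases $\pm(\psi_j-\psi_l)$ now add up to $\mathcal DX$. All the others, including the last two terms of (5.4), have the form $bUe^{i\Theta}$. Here $U$ is a monomial, $|b|\lesssim h^2$, $|b'|\lesssim h^4$, and $\Theta$ is $\pm2\phi_j$ or $\pm2(\phi_j+\phi_l)$. In particular $|\Theta'|\asymp k$.

Integrate these terms by parts, using (5.3) for the part of $U'$ containing $\nu$. The result is $\prec h^2/k+k^{-1}\sup|c'|$. This proves (1).

For (2), apply (5.2) to each term of $N$, and expand the square as an integral over $w,w'$. The kernel has the form

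$$\int h_wh_{w'}\,c_w\overline{c_{w'}}\;\mathbb E\big[U_w\overline{U_{w'}}\big](s^-)\,e^{\pm2i(\phi_w-\phi_{w'})}\,ds,$$

possibly with the subscripts of $h$ and $\phi$ shifted by $\delta$. We have $|k_w-k_{w'}|\asymp h|w-w'|$, and this difference has logarithmic derivative $O(h^2)$. By (5.1) and one integration by parts, the kernel is $\prec\min(1,Mh/|w-w'|)$. Its integral over $w,w'$ is $\prec Mh$. ∎

For $X=Y_w$ we have $\mathcal D=-\frac12h_w^2S(k_w)$. Put

$$m_w(s)=\exp\Big(-\frac12\int_s^{s_L}h_w^2S(k_w)\Big).$$

Since $k_w^2=\gamma(z+\varpi w)(1+O(z))$,

$$\frac{h_w^2S(k_w)}{2\varepsilon}=\frac\alpha{4(z+\varpi w)}+O(z^{-1/2}).$$

Thus $|m_w|\asymp k^{\alpha/2}$. By dominated convergence, uniformly in $w$,

$$m_w(s_1)=\big(m_*+o(1)\big)\big[\varpi(2B+w)\big]^{\alpha/4},\qquad|m_*|=\lim_{z\downarrow0}z^{-\alpha/4}e^{-\int_z^L\Lambda}>0.\tag{5.5}$$

Duhamel's formula reads

$$Z_w(s_L)=e^{i\Phi_w(s_L)}\Big[m_w(s_1)Z_w(s_1)+\int_{s_1}^{s_L}m_w(N_w+\mathcal E_w)\,ds\Big].\tag{5.6}$$

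By Lemma 2(3), Proposition 6 and (5.5),

$$\|m(s_1)Z(s_1)\|_*\lesssim\varepsilon^{(\alpha+a)/8}.\tag{5.7}$$

By Lemma 8, on each shell,

$$\Big\|\int mN\Big\|_*\prec\varepsilon^{1/4}k^{(\alpha-1)/2},\qquad\Big\|\int m\mathcal E\Big\|_*\prec\varepsilon^{1/2}k^{\alpha/2-1}.\tag{5.8}$$

The exponent $(\alpha-1)/2$ explains the transition. For $\alpha<1$ the fluctuations made near the turning point dominate. For $\alpha>1$ those made at macroscopic distance dominate.

For $j=1,2$ we have $\int|\partial_w^jh_w|^2ds\lesssim1$. So $\Phi_w(s_L)-\Phi_0(s_L)$ is bounded in $L^2(\mathbb P;H^2(I))$, and the prefactor in (5.6) is tight in $H^1$. Consequently, any term in the bracket that is negligible in $\|\cdot\|_*$ is negligible in probability in (2.5), locally uniformly in $t$. Taking $a$ close to $1$, this already gives the bound stated for $\alpha=1$.

### 5.2 Proof of (a)

Since $k\gtrsim\varepsilon^{1/4}$, summing (5.8) over shells shows that the integral in (5.6) has norm $\prec\varepsilon^{(1+\alpha)/8}$. This is $o(\varepsilon^{\alpha/4})$.

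It remains to find the limit of $\Phi$. Let $f$ be a fixed real linear combination of the $h_w$. The argument of Lemma 3 gives

$$\partial_s\mathbb Ee^{i\int^sf\nu}=-\tfrac12\widehat{\mathcal R}(0)f^2\,\mathbb Ee^{i\int^sf\nu}+O(h^3),$$

apart from an initial interval of bounded length. Hence

$$\mathbb Ee^{i\int f\nu}=\exp\Big(-\tfrac12\widehat{\mathcal R}(0)\int f^2\Big)+O(\varepsilon^{1/4}).\tag{5.9}$$

Now $\int h_0^2\,ds\to\infty$. The substitution $z=\varpi v$ shows that $\widehat{\mathcal R}(0)\int(h_w-h_0)(h_{w'}-h_0)\,ds$ converges to the covariance of $\mathsf X^{\rm out}$. The deterministic part of $\Phi_w(s_L)$ converges to a constant independent of $w$. By (5.9),

$$\big(\Phi_0(s_L)\bmod2\pi,\ \Phi_\cdot(s_L)-\Phi_0(s_L)\big)\Rightarrow(\vartheta,\mathsf X^{\rm out}),$$

with independent components.

Deleting $[s_1,s_1+1]$ from the integral defining $\Phi$ changes it by $o(1)$ and makes it independent of $\mathsf Z$. Multiplication $H^1\times H^{-1}\to H^{-1}$ is continuous. Also

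$$\varpi^{\alpha/4}n^{-3\alpha/4}=2^{-\alpha}(4\gamma/\omega_o^2)^{\alpha/4}\varepsilon^{\alpha/4}.$$

So Lemma 2(3), Proposition 6, (5.5) and (5.6) give $\varepsilon^{-\alpha/4}Z(s_L)\Rightarrow\mathcal A\,\mathsf M_\alpha$ in $H^{-1}$. The argument of $\mathfrak cm_*$ is absorbed in $\vartheta$. Proposition 7 gives $\mathcal A>0$, and (2.5) completes the proof. ∎

### 5.3 Proof of (c)

The estimates of Sections 2, 3 and 5.1 are uniform when $\sigma$ is scaled down, with $a=\alpha\in[0,1/2]$. They use only upper bounds on the noise and $\Gamma_{\mathbf m}\ge0$.

As $\alpha\to0$, the proof of Proposition 6 gives $\mathsf Z\to\mathfrak c(0)$, and $\mathfrak c(0)=-i$ by the asymptotics of the Airy function. Both $(x_1+nw)^{-3\alpha/4}$ and $m_w(s_1)$ tend to $e^{-\upsilon^2/8}$. The integral in (5.6) tends to zero, and so does $\Phi_w-\Phi_0$. By (5.9), the centered part of $\Phi_0(s_L)$ is asymptotically Gaussian, with variance $\lim\alpha\log(1/z_1)=\upsilon^2/2$. ∎

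## 6. Strong disorder: proof of (b)

### 6.1 Reduction to one stochastic integral

Let $\alpha>1$, and choose $a>2-\alpha$. Fix a sufficiently small $\theta>0$. In expressions $\varepsilon^{-C\theta}$, the constant $C$ does not depend on $\theta$.

By (5.7) and (5.8), the initial term in (5.6), the $\mathcal E$ terms, and the $N$ terms from $z\le\varepsilon^\theta$ are all $o(\varepsilon^{1/4})$.

The product $e^{i\Phi_w(s_L)}N_w$ does not depend on where $\Phi$ is started. From now on we start it at $z=\varepsilon^{2\theta}$. Then

$$\|\Phi_w-\Phi_0\|_2+|m_w-m_0|+|h_w-h_0|/h\lesssim\varepsilon^{1/2-C\theta}.\tag{6.1}$$

We have

$$N_w=\tfrac i2h_w\nu\Big[(Y_w^2e^{i\Phi_w})(s^-)\,e^{2i\phi_w}+e^{-i\Phi_w(s^-)}e^{-2i\phi_w}\Big].$$

By (5.2) and (6.1), we may replace $\Phi_w,m_w,h_w$ by their values at $w=0$.

Let $g\in C_c^\infty(I)$. Since $\partial_w\phi_w\asymp1/h$, integration by parts gives $\int ge^{-2i\phi_w}dw=O(\varepsilon^{1/2-C\theta})$. So the second term of $N_w$ is negligible.

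Define

$$H(s)=\int g(w)Y_w(s)^2e^{2i\phi_w(s)}dw,$$

and let $H^-$ be the same integral with $Y_w(s^-)$. Then $|H-H^-|\prec h$. We have shown that

$$\varepsilon^{-1/4}\int gZ(s_L)\,dw=e^{i\Phi_0(s_L)}\int_{\varepsilon^\theta\le z\le L}\nu\,G\,ds+o_{\mathbb P}(1),\tag{6.2}$$

where

$$G(s)=\tfrac i2\varepsilon^{-1/4}m_0h_0\,e^{i\Phi_0(s^-)}H^-(s).$$

### 6.2 The quadratic variation is deterministic

Put

$$\mathsf x_p(z,\Omega)=\mathbb E\Big[e^{i\Omega\int_0^z(\mathsf N-p)\,d\tau}\,\Big|\,\mathsf N(z)=p\Big].$$

The hierarchy (6.3) below, and its representation by this chain, are those of the layered theory [AKPPW, FGPS]. We need a pathwise version with integrable control in $\Omega$.

**Lemma 9.** *Let $J$ be a shell in $z\ge\varepsilon^\theta$, and let $b$ be deterministic with $z|b|+z^2|\partial_zb|\lesssim1$. Put $Q=\varepsilon^{-1/2}\int_Jb|H|^2dz$. Then $\|Q\|_2\lesssim1/k$. For fixed $J$ and $b$,*

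$$Q\to\int|g|^2\cdot\int_{\mathbb R}d\Omega\int_Jb\,e^{i\Omega\tau}\mathsf x_2\,dz\qquad\text{in }L^2(\mathbb P).$$

*The inner integral is $O(\min(1,(\Omega k)^{-2}))$.*

**Proof.** Take $w_1=w+\sqrt\varepsilon\,\Omega$ and $w_2=w$, both in $I$. Put $X_p=(Y_1\overline{Y_2})^p$ and $\Delta=2(\phi_1-\phi_2)$. Then

$$Q=\int d\Omega\int g(w_1)\overline{g(w)}\,\mathcal K_\Omega(w)\,dw,\qquad\mathcal K_\Omega=\int_Jb\,e^{i\Delta}X_2\,dz.$$

By Lemma 8 and (6.1), for $z\ge\varepsilon^{2\theta}$,

$$\partial_zX_p=p^2\Lambda\big(e^{i\Delta}X_{p+1}-2X_p+e^{-i\Delta}X_{p-1}\big)+\mathsf e_p,\qquad X_0=1.\tag{6.3}$$

The remainder $\mathsf e_p$ includes the noise term $N$. For fixed $p$, $|j|\le2$, and deterministic $c(w,z)$ with $|c|+|\partial_zc|\le\varepsilon^{-C\theta}$, it satisfies

$$\Big\|\int c\,e^{ij\Delta}\mathsf e_p\,dz\Big\|_*\lesssim\varepsilon^{1/5},\tag{6.4}$$

uniformly in $\Omega$ and in the interval of integration. Indeed, $|\partial_s\Delta|\lesssim h$ and $|\partial_s(\Delta_w-\Delta_{w'})|\lesssim h^2/k$. So the two parts of Lemma 8 give $\varepsilon^{1/2-C\theta}$ and $\varepsilon^{1/4-C\theta}$.

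*Large $\Omega$.* We have $|\partial_z\Delta|\asymp|\Omega|/k$. Remove the two oscillating terms of (6.3), as in Section 3.2. This changes $X_p$ by $O((|\Omega|k)^{-1})$. It leaves an error $O((z|\Omega|k)^{-1})$, together with terms covered by (6.4).

For $p\ge1$, the damping from $z'$ to $z$ is $O((z'/z)^{\alpha/2})$. Apply Duhamel's formula from $\varepsilon^{2\theta}$. Since $\alpha>1$, we get

$$\|X_p(z)\|_*\lesssim(|\Omega|k)^{-1}+\varepsilon^{\theta/2}\qquad(z\ge\varepsilon^\theta,\ |\Omega|k\ge1).$$

Now integrate by parts once in $\mathcal K_\Omega$. The equation for $X_2$ involves only $X_1,X_2,X_3$, all of which satisfy this bound. Hence

$$\|\mathcal K_\Omega\|_*\lesssim\min\big(1,\ (|\Omega|k)^{-2}+\varepsilon^{\theta/2}(|\Omega|k)^{-1}\big).\tag{6.5}$$

Integrating over $|\Omega|\le2B/\sqrt\varepsilon$ gives $\|Q\|_2\lesssim1/k$. For fixed $J$, the range $|\Omega|>M$ contributes $O(1/M)+o(1)$.

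*Fixed $\Omega$.* Now $\Delta\to\Omega\tau(z)$ uniformly on each $[\delta,L]$. By the backward Kolmogorov equation, $\mathsf x_p$ solves (6.3) with $\Delta=\Omega\tau$ and no remainder.

Apply Duhamel's formula to $X_p-\mathsf x_p$, for $1\le p<P$, on $[\delta,z]$. The entries of the propagator of this finite system are bounded in modulus by the transition probabilities of $\mathsf N$ killed at $0$ and $P$. By (6.4),

$$\limsup_{\varepsilon\to0}\|X_2(z)-\mathsf x_2(z)\|_*\lesssim\mathbb P\big(\mathsf N\text{ hits }P,\text{ or }\mathsf N(\delta)\ne0\ \big|\ \mathsf N(z)=2\big).$$

The chain is a time-changed simple random walk, and $\int_0\Lambda=\infty$. So it is almost surely absorbed at $0$, after finitely many jumps and at a positive $z$. Letting $P\to\infty$ and $\delta\to0$ gives $X_2\to\mathsf x_2$ in $\|\cdot\|_*$. Together with (6.5), this proves the lemma. ∎

Apply the last bound of Lemma 9 to $b=\Lambda|m_0|^2=\Lambda e^{-2\int_z^L\Lambda}$, which carries an extra factor $k^\alpha$. Since $\sum k^{\alpha-1}<\infty$ over dyadic shells, the function

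$$\Omega\mapsto\int_0^L\Lambda\,e^{-2\int_z^L\Lambda}\,e^{i\Omega\tau}\mathsf x_2\,dz$$

is integrable. Conditioning on the first jump identifies it with the integrand of (1.3).

Consider the law of $\int_0^L(\mathsf N-1)\,d\tau$, restricted to an upward first jump. Its Fourier transform is integrable, so it has a continuous density, and $V$ is $2\pi$ times the value of that density at $0$.

The paths $1\to2\to1\to0$, with jumps at $z>z'>z''$, give the value $\tau(z)-\tau(z')-\tau(z'')$. Near the turning point, where $\Lambda>0$, the jump positions have a positive continuous joint density. These paths alone give a density bounded below near $0$. Hence $0<V<\infty$.

### 6.3 The central limit theorem

By (5.2) and Lemma 9, the part of the integral in (6.2) with $z\le\delta$ has second moment $O(\delta^{(\alpha-1)/2})$. Fix $\delta>0$ and consider the rest.

Let $t_j=\delta/\varepsilon+j(\ell+1)$. On $[t_j,t_{j+1}]$, with $k_0$ evaluated at $t_j$,

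$$\big|G(s)-G(t_j)e^{2ik_0(s-t_j)}\big|\prec\varepsilon^{3/4}.$$

By (5.2) this error is negligible. By Lemma 9, $\ell\sum_j\mathbb E|G(t_j)|^2$ is bounded. So the gaps $[t_j+\ell,t_{j+1}]$ contribute a second moment $O(1/\ell)$.

Put

$$\eta_j=\int_0^\ell\nu(t_j+r)e^{2ik_0r}dr,\qquad\eta_j^0=\int_0^\ell\nu(t_j+r)\,dr.$$

These variables are centered and independent of the noise before $t_j-1$, which determines $G(t_j)$. Since $k_0$ is bounded below,

$$\mathbb E|\eta_j|^2=\ell\,\widehat{\mathcal R}(2k_0)+O(1),\qquad\mathbb E\eta_j^2=O(1),\qquad\mathbb E\eta_j\eta_j^0=O(1).$$

Consider the martingale array

$$\Big(e^{i\Phi_0(t_0-1)}\sum_jG(t_j)\eta_j,\quad\sum_jh_0(t_j)\eta_j^0\Big).$$

Its increments are $O(\ell\varepsilon^{1/4})$. The conditional variance of the first component is

$$\varepsilon^{-1/2}\int_\delta^L\Lambda|m_0|^2|H|^2dz+o_{\mathbb P}(1).$$

By Lemma 9, this converges in probability to $V_\delta\int|g|^2$, where $V_\delta\to V$ as $\delta\to0$. The conditional pseudo-variance of the first component, and its conditional covariance with the second, are $O_{L^1}(1/\ell)$. The variance of the second component converges.

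By the martingale central limit theorem [HH, Corollary 3.1], the pair converges to a circular complex Gaussian and an independent real Gaussian. Up to a constant and $o_{\mathbb P}(1)$, the second component is $\Phi_0(s_L)-\Phi_0(t_0-1)$. Multiplication by an independent phase preserves a circular Gaussian law. Letting $\delta\to0$ in (6.2), we conclude that

$$\varepsilon^{-1/4}\int gZ(s_L)\,dw\Rightarrow\mathcal N_{\mathbb C}\Big(0,\ V\!\int|g|^2\Big).$$

Taking for $g$ complex linear combinations of the $g_t$ gives the finite-dimensional distributions in (b).

The errors in (6.2) are locally uniform in $t$. By (5.2) and Lemma 9, the main term is bounded in $L^2$ for both $g=g_t$ and $g=\partial_tg_t$. This gives tightness and completes the proof of the theorem. ∎
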